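\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\intv}{\mathcal{I}}
\newcommand{\Cost}{\mathit{Cost}}
\newcommand{\SCost}{\mathit{SCost}}
\newcommand{\OptCost}{\mathit{OptCost}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Read}{\mathit{Read}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\cmax}{\mathit{cmax}}
\newcommand{\qinit}{q_{\mathit{init}}}
\newcommand{\qfin}{q_{\mathit{fin}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\fr}{frac}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\bf A Short Proof that Optimal Coverability Costs in
Priced Timed Petri Nets are Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a priced timed Petri net, tokens have real-valued ages, and a
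computation pays for firing transitions and for storing tokens. Abdulla
and Mayr proved that one can compute the infimum of the costs of reaching
a given control-state. We give a short proof of their theorem. It suffices
to charge for storage at integer dates, and one unit of time can then be
simulated by a counter machine with a single zero-tested counter.
\end{abstract}

\section{Introduction}
\noindent
Timed Petri nets describe concurrent systems with unboundedly many clocks.
Each token has an age, and each arc restricts the ages of the tokens that
may use it. Coverability is decidable for these nets even in continuous
time \cite{AN01}. A separate line of work adds prices to timed automata,
which have a fixed number of clocks, and computes the optimal cost of
reaching a location \cite{ALP01,BBBR07}.

\emph{Priced timed Petri nets} (PTPN) combine the two models. Every firing
has a price, and so has every unit of time that a token spends on a place.
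Abdulla and Mayr showed that the optimal cost of reaching a control-state
is computable, first in discrete time \cite{AM09} and then in continuous
time \cite{AM11}.

Their proof for continuous time is long. It uses totally unimodular
matrices to move token ages close to integers, and it passes through two
abstract models with four kinds of delay. It then applies a phase
construction that rests on a generalized Valk--Jantzen theorem. The queries
of this construction are answered by an encoding into transfer nets, with a
system of debts for tokens that are used before they are generated. The
journal version \cite{AM13} takes the same route, and we know of no other
proof.

{\bf\noindent Our contribution.}
We prove the same theorem, for the same model, without these constructions.
In particular, we allow read-arcs, open and closed intervals, and new tokens
of nonzero age. Apart from basic automata theory, the proof uses two
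published results, both also used in \cite{AM11}: Higman's lemma
\cite{Higman52}, and the decidability of reachability in Petri nets with one
inhibitor arc \cite{Reinhardt08,Bonnet11}. Some result of the second kind is
unavoidable, since that reachability problem reduces to the question whether
the optimal cost is zero \cite[Sec.~VII]{AM11}.

Two observations account for the simplification. First, the optimal cost
does not change if storage is charged only at integer dates. The runs stay
ordinary runs, and no infinitesimal delays are needed. Second, all the tokens
of a run can be kept in slots that exist from the start. A time unit then
rewrites a word letter for letter, and a counter machine can guess all the
slots in advance and check their order as it goes. Thus no token has to be
borrowed, and read-arcs need no special treatment.

{\bf\noindent Outline of the Techniques.}
Section~\ref{sec:ptpn} defines the model. Section~\ref{sec:sampled} proves
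the first observation by averaging over shifts of the time axis. Rounding
dates at a common threshold is the digitization of \cite{HMP92}, which was
applied to accumulated durations in \cite{KPSY93}, and averaging over a
threshold is a standard way to prove integrality \cite{BTV99}. Our changes
of dates are essentially the timed automorphisms of \cite{BL12}.

Section~\ref{sec:boards} turns configurations into words, and
Section~\ref{sec:regular} shows that the words from which the goal is
reachable form a regular language. Grouping clocks into a word by their
fractional parts goes back to \cite{AN01,AJ03}. From \cite{AM11} we keep the
budget in the control-state, the ordering that adds only cost-free tokens,
and the plan of reducing the behavior between two paid delays, under a
regular constraint, to nets with one inhibitor arc.

Section~\ref{sec:main} obtains the theorem by searching in parallel for a
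run and for a regular invariant, as Pachl did for channel systems
\cite{Pachl87}. The counter machine that checks an invariant is described in
Section~\ref{sec:machine}.

\section{Priced Timed Petri Nets}\label{sec:ptpn}

\paragraph{Preliminaries}
For $x\in\reals$ let $\fr(x)=x-\floor{x}$, and let $\sgn(x)\in\{-1,0,1\}$
be the sign of $x$. An \emph{interval} has its lower bound in $\nat$ and its
upper bound in $\nat\cup\{\infty\}$, and each finite bound may be included
or excluded. Multisets are finite, $+$ is their sum, and $[\,]$ is the empty
multiset. A quasi-order is a \emph{well-quasi-order} (wqo) if every infinite
sequence $x_1,x_2,\dots$ has indices $i<j$ with $x_i\le x_j$.

\begin{theorem}[Higman \cite{Higman52}]\label{thm:higman}
Let $\le$ be a wqo on $X$. Say that $x_1\cdots x_m$ \emph{embeds} in
$x'_1\cdots x'_n$ if there are $i_1<\dots<i_m$ with $x_j\le x'_{i_j}$ for
all $j$. Then embedding is a wqo on $X^*$.
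\end{theorem}

\paragraph{Nets}
A PTPN $(Q,P,T,\Cost)$ consists of finite sets of control-states, places and
transitions, and a function $\Cost:P\cup T\to\nat$. A transition is a tuple
$(q,q',\In,\Read,\Out)$ with $q,q'\in Q$. Its last three components are
multisets of \emph{arcs} $(p,\intv)$, where $p$ is a place and $\intv$ is an
interval. Arcs are always counted with multiplicity. Let $\cmax$ be the
largest integer bound on an arc, or $0$ if there are no arcs. A \emph{token}
$(p,x)$ has a place $p$ and an age $x\in\reals_{\ge0}$. A \emph{marking} is
a multiset of tokens, and a \emph{configuration} $(q,M)$ is a control-state
with a marking.

\paragraph{Computations}
A marking \emph{matches} a multiset of arcs if some bijection between them
pairs each token $(p,x)$ with an arc $(p,\intv)$ such that $x\in\intv$. A
\emph{firing} of $(q,q',\In,\Read,\Out)$ is a step from $(q,I+R+M)$ to
$(q',O+R+M)$, where $I$, $R$ and $O$ match $\In$, $\Read$ and $\Out$,
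respectively. A \emph{delay} of length $d>0$ adds $d$ to all ages, and is
always possible. A \emph{computation} is a finite sequence of consecutive
firings and delays.

\paragraph{Costs}
The \emph{rate} of a marking is the sum of $\Cost(p)$ over its tokens
$(p,x)$. A delay costs its length times the rate of the current marking, and
a firing of $t$ costs $\Cost(t)$. The cost of a computation is the sum of
the costs of its steps.

\paragraph{The Priced Coverability Problem}
Given $\qinit,\qfin\in Q$, let $\OptCost$ be the infimum of the costs of the
computations from $(\qinit,[\,])$ to a configuration with control-state
$\qfin$, where $\inf\emptyset=\infty$. The task is to compute $\OptCost$.
If $\qinit=\qfin$ then the answer is $0$, so we assume $\qinit\ne\qfin$.
Appendix~A illustrates the constructions below on a small net.

\section{Computations with Sampled Costs}\label{sec:sampled}
\noindent
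We show that storage may be charged at integer dates only. To do so, we
describe computations by dates instead of ages, and we treat tokens as
individuals.

A \emph{run} $\pi$ has an untimed part and a timing. The untimed part is a
sequence of firings of transitions $t_1,\dots,t_n$ that leads from
$(\qinit,[\,])$ to control-state $\qfin$ when ages and intervals are
ignored. It records which token is matched to each arc of each firing. The
timing gives the $i$-th firing a \emph{date} $\tau_i\in\reals$ and gives
every token a \emph{birth date} $\beta\in\reals$. We require
$\tau_1\le\dots\le\tau_n$, and
\begin{equation}\label{eq:timing}
\tau_i-\beta\in\intv
\end{equation}
whenever a token with birth date $\beta$ is matched to an input, read or
output arc $(p,\intv)$ of the $i$-th firing.

The age of a token at date $\tau$ is $\tau-\beta$. So a token created at
date $\tau$ with age $x$ has birth date $\tau-x$. Up to the choice of
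$\tau_1$, runs are just the computations from $(\qinit,[\,])$ to $\qfin$
that begin and end with a firing. Initial delays have no effect and final
delays can be dropped, so $\OptCost$ is the infimum of the costs of runs.

Let $\rho_i\in\nat$ be the rate of the marking after the $i$-th firing. It
depends only on the untimed part. The cost and the \emph{sampled cost} of
$\pi$ are
\begin{align*}
\Cost(\pi)&=\sum_{i\le n}\Cost(t_i)+\sum_{i<n}\rho_i\,(\tau_{i+1}-\tau_i),\\
\SCost(\pi)&=\sum_{i\le n}\Cost(t_i)
 +\sum_{i<n}\rho_i\,(\floor{\tau_{i+1}}-\floor{\tau_i}).
\end{align*}

\begin{lemma}\label{lem:sampled}
If there is a run, then $\OptCost=\min_\pi\SCost(\pi)$, where $\pi$ ranges
over all runs. In particular, $\OptCost\in\nat$.
\end{lemma}
\begin{IEEEproof}
The minimum exists, because sampled costs are natural numbers. Let
$h:\reals\to\reals$ be strictly increasing with $h(x+1)=h(x)+1$ for all $x$.
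For every integer $k$, the numbers $\tau-\beta-k$ and $h(\tau)-h(\beta)-k$
have the same sign. Since intervals have integer bounds, $h$ preserves
(\ref{eq:timing}). So applying $h$ to all firing dates and birth dates of a
run $\pi$ yields a run $h(\pi)$.

First take $h_\theta(x)=x+\theta$ for $0\le\theta<1$. Since
$\int_0^1\floor{x+\theta}\,d\theta=x$, we have
\[
\int_0^1\SCost(h_\theta(\pi))\,d\theta=\Cost(\pi).
\]
Hence $\SCost(h_\theta(\pi))\le\Cost(\pi)$ for some $\theta$. This shows
$\min_\pi\SCost(\pi)\le\OptCost$.

Now take $g_\varepsilon(x)=\floor{x}+\varepsilon\fr(x)$ for
$0<\varepsilon<1$. As $\varepsilon\to0$, we have
$g_\varepsilon(x)\to\floor{x}$, and thus
$\Cost(g_\varepsilon(\pi))\to\SCost(\pi)$. Hence $\OptCost\le\SCost(\pi)$
for every run $\pi$.
\end{IEEEproof}

\section{Abstract PTPN: Boards and Rounds}\label{sec:boards}
\noindent
Fix a threshold $v\in\nat$. We define a transition system on words in which
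one step stands for one unit of time.

\paragraph{Boards}
Let $K=\cmax+1$ and $A=\{\bot\}\cup(P\times\{0,\dots,K\})$. We extend
$\Cost$ to $A$ and define an aging operation by
\begin{align*}
\Cost(\bot)&=0, & \bot^+&=\bot,\\
\Cost((p,k))&=\Cost(p), & (p,k)^+&=(p,\min(k+1,K)).
\end{align*}
A \emph{board} is a word
\[
(q,y)\;b_1\#\,b_2\#\cdots b_m\#
\]
with $q\in Q$, $y\in\{0,\dots,v\}$, $m\ge0$ and $b_1,\dots,b_m\in A^*$. The
letter $(q,y)$ is its \emph{header}, and $y$ is the \emph{budget}. The words
$b_j$, which may be empty, are its \emph{blocks}. A position in a block is a
\emph{slot}, and the letter there is the \emph{content} of the slot. A slot
with content $\bot$ is \emph{vacant}.

A board is \emph{initial} if its header is $(\qinit,v)$ and all its slots
are vacant. It is \emph{final} if its control-state is $\qfin$. The initial
boards and the final boards form regular languages.

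Intuitively, a block holds tokens whose birth dates have the same fractional
part, and the blocks are sorted by these fractional parts. During a time
unit, the current date passes the blocks from left to right. A sign will
tell whether it is before, at or after the block of a slot.

\paragraph{Transition Relation}
Suppose that every slot carries a \emph{sign} in $\{-1,0,1\}$. A slot with
sign $s$ \emph{fits} the arc $(p,\intv)$ if its content is $(p,k)$ with
$k+s/2\in\intv$.

A transition $t=(q,q',\In,\Read,\Out)$ fires on a board as follows. The
header must be $(q,y)$ with $y\ge\Cost(t)$, and it becomes
$(q',y-\Cost(t))$. We choose pairwise distinct slots, one for each arc
of~$t$.
\begin{itemize}
\item The slot of an input arc must fit the arc. It becomes vacant.
\item The slot of a read arc must fit the arc. It is unchanged.
\item The slot of an output arc must be vacant. It receives any content with
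which it fits the arc.
\end{itemize}
A \emph{round} on a board with $m$ blocks consists of a tick followed by
stages $1,\dots,m$.
\begin{itemize}
\item The \emph{tick} subtracts the total cost of all contents from the
budget, which must remain nonnegative. It replaces every content $a$ by
$a^+$.
\item In \emph{stage} $c$, the slots of block $j$ have sign $\sgn(c-j)$, for
every $j$. Any finite sequence of firings, possibly empty, is performed.
\end{itemize}
We write $\gamma\Rightarrow\gamma'$ if a round leads from $\gamma$ to
$\gamma'$. A round changes only the header and the contents of the slots.
Let $W$ be the set of boards from which a final board is reachable in zero
or more rounds.

\begin{lemma}\label{lem:boards}
There is a run $\pi$ with $\SCost(\pi)\le v$ iff $W$ contains an initial
board.
\end{lemma}
\begin{IEEEproof}
Both directions use the same correspondence. Number the rounds
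$r=0,1,\dots$, and suppose that $0\le\varphi_1<\dots<\varphi_m<1$ are given.
Stage $c$ of round $r$ stands for the date $r+\varphi_c$. During the stages
of round $r$, a token on place $p$ with birth date $\beta$ and
$\fr(\beta)=\varphi_j$ is represented by a slot of block $j$ with content
\begin{equation}\label{eq:rep}
(p,\min(k,K)),\quad\text{where } k=r-\floor{\beta}.
\end{equation}
Ticks preserve this representation. Moreover, the following two facts hold.

\emph{(a) In stage $c$, the age of the token lies in the interval of an arc
$(p,\intv)$ iff its slot fits that arc.} Indeed, the age is
$k+\varphi_c-\varphi_j$. The difference $\varphi_c-\varphi_j$ lies strictly
between $-1$ and $1$, and it has the sign $s=\sgn(c-j)$ of the slot. If
$k\le K$, then the age and $k+s/2$ are either both equal to $k$, or they lie
strictly between the same two consecutive integers. If $k>K$, then the age
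and $K+s/2$ both exceed $\cmax$.

\emph{(b) If the firings of a run with $\tau_1\ge0$ are performed in the
stages given by their dates, then rounds $0,\dots,\floor{\tau_n}$ subtract
exactly its sampled cost from the budget.} Indeed, the tick of round $r$
subtracts $0$ if $r\le\tau_1$, and it subtracts $\rho_i$ if
$\tau_i<r\le\tau_{i+1}$. The latter holds for exactly
$\floor{\tau_{i+1}}-\floor{\tau_i}$ integers $r$.

Let $\pi$ be a run with $\SCost(\pi)\le v$. Shifting all dates by an
integer, we may assume $\tau_1\ge0$. Let $\varphi_1<\dots<\varphi_m$ be the
fractional parts of all its firing dates and birth dates. Take the initial
board that has, for every token of $\pi$, a separate vacant slot in the
block given by its birth date. In rounds $0,\dots,\floor{\tau_n}$, perform
the firings of $\pi$ in order, each in the stage given by its date. When a
token is created, fill its slot according to (\ref{eq:rep}). Here $k\ge0$,
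since $\beta\le r+\varphi_c<r+1$. All slots fit their arcs by (a), and the
budget suffices by (b). The last board is final.

Conversely, take a sequence of rounds from an initial board with $m$ blocks
to a final board, and let $\varphi_j=(j-1)/m$. There is at least one firing,
because $\qinit\neq\qfin$. Give each firing the date of its stage. Whenever
an output arc writes $(p,k)$ into a slot of block $j$ in round $r$, create a
new token on $p$ with birth date $r-k+\varphi_j$. It is represented by that
slot, as in (\ref{eq:rep}), until the slot becomes vacant. Match every arc
to the token of its slot. By (a), condition (\ref{eq:timing}) holds, so this
is a run $\pi$. By (b), the rounds subtract at least $\SCost(\pi)$ from the
budget. Hence $\SCost(\pi)\le v$.
\end{IEEEproof}

\section{The Abstract Coverability Problem}\label{sec:regular}
\noindent
It remains to decide whether $W$ contains an initial board. We first show
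that $W$ is recognized by a finite automaton. We do not need to construct
this automaton.

\begin{lemma}\label{lem:regular}
$W$ is a regular language.
\end{lemma}
\begin{IEEEproof}
Let $E=\{a\in A\mid\Cost(a)=0\}$, and call a slot \emph{costly} if its
content is not in $E$. Write $\gamma\sqsubseteq\eta$ if the board $\eta$
arises from $\gamma$ by inserting empty blocks and then inserting slots with
contents in $E$. The set of boards above $(q,y)\,b_1\#\cdots b_m\#$ is the
regular language
\[
(q,y)\;G\,\hat b_1\#\;G\,\hat b_2\#\cdots G\,\hat b_m\#\;G,
\]
where $G=(E^*\#)^*$, and $\hat b=E^*a_1E^*\cdots a_\ell E^*$ for
$b=a_1\cdots a_\ell$.

Let $\gamma\sqsubseteq\eta$ and $\gamma\Rightarrow\gamma'$. Then $\eta$ can
copy this round. Its tick has the same cost. In the stage of an old block,
the old slots have the same signs as before, so the same firings are
possible. In the stage of an inserted block we do nothing. The inserted
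slots are never chosen, so their contents stay in $E$. Thus
$\eta\Rightarrow\eta'$ for some $\eta'$ with $\gamma'\sqsubseteq\eta'$.
Since $\sqsubseteq$ preserves headers, the set $F$ of final boards is upward
closed. Hence so are $W$ and $W\setminus F$.

A board in $W\setminus F$ can pay for a tick, so it has at most $v$ costly
slots. Therefore every infinite sequence in $W\setminus F$ has an infinite
subsequence whose boards agree in the header and in the number of costly
slots. Apply Theorem~\ref{thm:higman} first to $A$ with equality, and then
to $A^*$ with embedding. We find a board $\gamma$ and a later board $\eta$
in the subsequence such that the blocks of $\gamma$ embed, in order, in
distinct blocks of $\eta$. The two boards have equally many costly slots, so
no slot of $\eta$ outside the image of the embedding is costly. Thus
$\gamma\sqsubseteq\eta$.

So $\sqsubseteq$ is a wqo on $W\setminus F$, and this set is the upward
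closure of its finitely many minimal boards. Hence $W\setminus F$ is
regular, and so is $W=F\cup(W\setminus F)$.
\end{IEEEproof}

\section{The Main Result}\label{sec:main}
\noindent
The proof of the theorem needs one more fact, which is established in the
next section: it is decidable whether a single round leads from one given
regular language to another (Lemma~\ref{lem:round}).

\begin{theorem}[Abdulla and Mayr \cite{AM11}]\label{thm:main}
Given a PTPN and control-states $\qinit$ and $\qfin$, the value
$\OptCost\in\nat\cup\{\infty\}$ is computable.
\end{theorem}
\begin{IEEEproof}
We first decide whether $\OptCost\le v$ for a given $v\in\nat$. By
Lemmas~\ref{lem:sampled} and~\ref{lem:boards}, this holds iff $W$ contains
an initial board. Call a regular language $L$ a \emph{certificate} if
\begin{enumerate}
\item $L$ contains all final boards,
\item $L$ contains no initial board, and
\item no round leads from a board outside $L$ to a board in $L$.
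\end{enumerate}
Conditions 1 and 3 imply $W\subseteq L$. So if a certificate exists, then
$W$ contains no initial board. Conversely, if $W$ contains no initial board,
then $W$ itself is a certificate, by Lemma~\ref{lem:regular}.

Given a finite automaton for $L$, conditions 1 and 2 are decidable, because
they compare regular languages. Condition 3 is decidable by
Lemma~\ref{lem:round}, applied to the complement of $L$ and to $L$.

Now run two searches in parallel. One enumerates the finite sequences of
rounds, with their firings, and looks for a sequence from an initial board
to a final board. The other enumerates the finite automata and looks for a
certificate. Exactly one search succeeds, and this decides whether
$\OptCost\le v$.

To compute $\OptCost$, first apply this test with $v=0$ to the net in which
all costs are replaced by $0$. If the answer is no, then $\qfin$ is
unreachable and $\OptCost=\infty$. Otherwise $\OptCost\in\nat$ by
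Lemma~\ref{lem:sampled}, and we find it by testing $v=0,1,2,\dots$ on the
original net.
\end{IEEEproof}

\section{Encoding Rounds by Counter Machines}\label{sec:machine}
\noindent
A \emph{one-test machine} has a nondeterministic finite control and finitely
many counters over $\nat$. An instruction may increment any counter,
decrement any counter that is positive, or check that the first counter is
zero. No other counter can be tested. The machine starts in a designated
state with all counters zero. It \emph{accepts} if it can reach a designated
accepting state with all counters zero.

\begin{theorem}[Reinhardt \cite{Reinhardt08}]\label{thm:onetest}
It is decidable whether a one-test machine accepts.
\end{theorem}

This is the reachability problem for Petri nets with one inhibitor arc. (All
test instructions can share that arc, if a token remembers the state in
which to continue.) Other proofs are given in \cite{Bonnet11,GCL25}.

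\begin{lemma}\label{lem:round}
Given finite automata for languages $L$ and $L'$, it is decidable whether
there are boards $\gamma\in L$ and $\gamma'\in L'$ with
$\gamma\Rightarrow\gamma'$.
\end{lemma}
\begin{IEEEproof}
We construct a one-test machine that accepts iff such boards exist. It
guesses $\gamma$ and $\gamma'$ letter by letter and feeds them to the two
automata, which run in its finite control. The control also stores a current
header and a target header.

The counters store a multiset of \emph{records}
\[
(a_0,a,a_1,s)\in A\times A\times A\times\{-1,0,1\},
\]
with one counter for each such tuple. A record stands for a slot with
content $a_0$ in $\gamma$, current content $a$, content $a_1$ in $\gamma'$,
and current sign $s$. An additional counter, the one that can be tested, is
kept equal to the number of records with sign $0$. The machine works as
follows, and it blocks if the budget would become negative.
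\begin{enumerate}
\item Guess the headers of $\gamma$ and $\gamma'$ and feed them to the
respective automata. Store them as the current header and the target header.
\item Any number of times: choose $a_0,a_1\in A$, create a record
$(a_0,a_0^+,a_1,-1)$, and subtract $\Cost(a_0)$ from the current budget.
\item Make any number of passes through (a)--(c).
 \begin{enumerate}
 \item Any number of times: change the sign of a record $(a_0,a,a_1,-1)$ to
 $0$, feed $a_0$ to the first automaton, and feed $a_1$ to the second. Then
 feed $\#$ to both.
 \item Perform any number of firings as in Section~\ref{sec:boards}, with
 records in the role of slots. A firing inspects the current contents and
 signs, and changes only current contents and the current header.
 \item Change the signs of any number of records from $0$ to $1$. Then test
 that no record has sign $0$.
 \end{enumerate}
\item Delete any number of records of the form $(a_0,a_1,a_1,1)$. Enter the
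accepting state if the current header equals the target header and both
automata accept.
\end{enumerate}
A firing involves one record per arc, so it can be implemented by a bounded
sequence of decrements followed by increments. Doing all decrements first
ensures that the chosen records are distinct. The only zero test is in 3(c).

Suppose that $\gamma\in L$, $\gamma'\in L'$ and $\gamma\Rightarrow\gamma'$.
Create one record per slot. In the $c$-th pass, handle the slots of block
$c$ from left to right in 3(a), and copy the firings of stage $c$ in 3(b).
Then the machine accepts.

Conversely, consider an accepting execution, and let $\gamma\in L$ and
$\gamma'\in L'$ be the boards fed to the automata. Follow the records as
individuals, choosing arbitrarily among equal ones. All counters are zero at
the end, so every record is created in step 2 with sign $-1$ and deleted in
step 4 with sign $1$. Hence it is handled in 3(a) exactly once. Identify it
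with the slot whose two contents are fed at that moment. This is a bijection
between records and slots.

A record handled in pass $j$ corresponds to a slot of block $j$. By the zero
test, it leaves that pass with sign $1$. So during 3(b) of pass $c$ it has
sign $\sgn(c-j)$. Therefore step 2 performs the tick on $\gamma$, pass $c$
performs stage $c$, and step 4 checks that the result is $\gamma'$. Thus
$\gamma\Rightarrow\gamma'$.

The lemma now follows from Theorem~\ref{thm:onetest}.
\end{IEEEproof}

\section{Conclusion and Extensions}
\noindent
The computability of optimal coverability costs in PTPN follows from three
facts. Storage can be charged at integer dates. The boards from which the
goal is reachable within a budget form a regular language. A single round
can be checked by a counter machine with one testable counter.

The proof also allows storage costs that are not linear in the number of
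tokens. Designate some places as costly, and let the rate be a computable
function, with values in $\nat$, of the control-state and of the numbers of
tokens on these places. Assume that the rate is at least the total number of
such tokens, and let the tick subtract this rate.
Lemmas~\ref{lem:sampled} and~\ref{lem:boards} are unaffected. In
Lemma~\ref{lem:regular}, the set $E$ consists of $\bot$ and the contents
with other places. In step 2 of Lemma~\ref{lem:round}, the control counts
the at most $v$ costly slots by place, and pays the rate at the end of that
step.

The search for a certificate gives no complexity bound by itself. Also,
Lemma~\ref{lem:sampled} chooses one shift for one cost function, so we make
no claim about multidimensional costs.

\section*{Appendix A. Example}
\noindent
Consider a net with one place $p$ of cost $1$ and two transitions of cost
$0$. The transition $t_1$ leads from $\qinit$ to $q$ and creates a token of
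age $0$ on $p$. The transition $t_2$ leads from $q$ to $\qfin$ and consumes
a token whose age is strictly between $1$ and $2$. Then $\OptCost=1$, and no
computation attains this value.

\paragraph{Sampled Costs}
The run with $\tau_1=\beta=0.2$ and $\tau_2=1.7$ has cost $1.5$ and sampled
cost $1$. Its shift by $\theta\in[0,1)$ has sampled cost $2$ if
$0.3\le\theta<0.8$, and $1$ otherwise. The average is $1.5$. Its image under
$g_\varepsilon$ has cost $1+\varepsilon/2$.

\paragraph{Boards}
For $v=1$, $\varphi_1=0.2$ and $\varphi_2=0.7$, this run corresponds to the
two rounds
\[
(\qinit,1)\,\bot\#\#\;\Rightarrow\;(q,1)\,(p,0)\#\#
\;\Rightarrow\;(\qfin,0)\,\bot\#\#.
\]
In round $0$, the transition $t_1$ fires in stage $1$. In round $1$, the
tick costs $1$ and turns $(p,0)$ into $(p,1)$. In stage $2$ the slot has
sign $1$, so it fits the arc of $t_2$.

\paragraph{Records}
To simulate round $1$, the machine creates the record
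$((p,0),(p,1),\bot,-1)$. The first pass changes its sign to $0$ and then to
$1$. In the second pass, $t_2$ turns it into $((p,0),\bot,\bot,1)$, which is
deleted in step 4.

\end{document}
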